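\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fU}{\mathfrak U}
\DeclareMathOperator{\trdeg}{trdeg}

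\begin{document}

\title{Algebraic independence of values of $E$-functions:\\ polynomial time, an optimal bound,\\ and all points at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $E$-functions $F_1,\ldots,F_p$, an algorithm of Fischler and Rivoal finds the algebraic relations between them, those between their values at one algebraic point and, if the functions are algebraically independent, the points at which the values are not. We improve this theorem in three ways.

$(1)$ With no independence assumption, the transcendence degree at a given algebraic point, and the set of all points where it drops, can be computed in probabilistic time polynomial in the size of the input and in the moduli of the local exponents.

$(2)$ The sum of all the drops satisfies an explicit and optimal bound. A similar bound holds for the values at any finite set of points taken together.

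$(3)$ One can decide whether the functions $F_i(\gamma z)$, $\gamma\in\Qbar^*$, are algebraically independent. If they are, the ideal of relations between all the numbers $F_i(\alpha)$, $\alpha\in\Qbar^*$, is finitely generated and computable.

The proofs rest on the theorems of Andr\'e and Beukers, and on a vector bundle on the projective line attached to the functions.
\end{abstract}

\section{Introduction}

Let $\Qbar$ be the algebraic closure of $\Q$ in $\C$. An $E$-function is a series $\sum_k a_kz^k/k!\in\Qbar[[z]]$ which satisfies a non-zero linear differential equation over $\Qbar(z)$, and for which the conjugates of $a_k$ and the common denominator of $a_0,\ldots,a_k$ grow at most exponentially with $k$. The study of their values, begun by Siegel \cite{Siegel} and Shidlovskii, led to the following lifting theorem \cite{Beukers}. (It is stated there for homogeneous relations; one adjoins the function $1$.)

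\begin{theo}[Beukers, 2006]\label{th:B}
Let $Y$ be a vector of $E$-functions with $Y'=AY$, $A\in M_n(\Qbar(z))$. If $\alpha\in\Qbar^*$ is not a pole of $A$, every polynomial relation over $\Qbar$ between the coordinates of $Y(\alpha)$ is the value at $z=\alpha$ of a polynomial relation over $\Qbar[z]$ between those of $Y(z)$.
\end{theo}

An arbitrary vector $F={}^t(F_1,\ldots,F_p)$ of $E$-functions need not satisfy such a system. This case is the subject of \cite{FR}.

\begin{theo}[Fischler--Rivoal, 2019]\label{th:FR}
From $F$ one can compute $(i)$ generators of the ideal of relations between the $F_i$ over $\Qbar(z)$; $(ii)$ for a given $\alpha\in\Qbar$, generators of the ideal of relations between the $F_i(\alpha)$ over $\Qbar$; $(iii)$ if the $F_i$ are algebraically independent over $\Qbar(z)$, the finitely many $\alpha\in\Qbar$ at which their values are algebraically dependent.
\end{theo}

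The case $p=1$ is due to Adamczewski and Rivoal \cite{AR}, and was made practical by Bostan, Rivoal and Salvy \cite{BRS}. In general the proof calls the algorithm of Hrushovski and Feng \cite{Hr,Feng}, for which even the degree bounds in the first step are exponential or worse \cite{Sun,AMP}. The later approach of \cite{AF1} also needs the ideal of functional relations. Theorem~\ref{th:FR} thus leaves three questions open: the cost of the computation, the number of exceptional points, and the relations between values at different points. On the last one, Delaygue \cite{Del} has given a criterion of linear independence. We refer to \cite{AF2} for the present state of the subject, including recent work of Adamczewski, Bell and Delaygue on algebraic independence.

Our input consists of a number field $\K$, non-zero operators $L_i\in\K[z][d/dz]$, written densely, such that $L_iF_i=0$, and the Taylor coefficients of $F_i\in\K[[z]]\setminus\{0\}$ up to the largest integer exponent of $L_i$ at $0$. As in \cite{AR,FR}, we take it on trust that the $F_i$ are $E$-functions.

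The indicial polynomial of an operator $L$ at $0$ (resp.\ $\infty$) is the coefficient of the lowest (resp.\ highest) power of $z$ in $z^{-s}L(z^s)$. By \emph{exponents at $0$} we mean the rational roots of the indicial polynomials of the $L_i$ at $0$, and by \emph{exponents at $\infty$} those of the $e^{-\lambda z}L_ie^{\lambda z}$ at $\infty$. Here $\lambda$ has to be a root of the coefficient of the highest power of $z$ in $L_i$, which is a polynomial in $d/dz$. So the exponents are finite in number and are found by factoring. Let $e_0$ be the least exponent at $0$, $e_\infty$ the greatest at $\infty$, and $\cE$ the least positive integer bounding the moduli of all exponents. For a finite set $\cA\subset\Qbar^*$, put
\begin{align*}
r(\cA)&=\trdeg_{\Qbar(z)}\Qbar(z)\big(F_i(\alpha z):1\le i\le p,\ \alpha\in\cA\big),\\
\tau(\cA)&=\trdeg_{\Qbar}\Qbar\big(F_i(\alpha):1\le i\le p,\ \alpha\in\cA\big).
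\end{align*}
We write $r=r(\{1\})$ and $\tau(\alpha)=\tau(\{\alpha\})$.

\begin{theo}\label{th:poly}
A probabilistic algorithm, whose running time is polynomial in the size of the input and in $\cE$, carries out the following tasks, where $u$ denotes a tuple of indeterminates.
\begin{enumerate}
\item[$(i)$] It computes $r$, an integer $m\geq1$ and a straight-line program for a vector $\varphi\in\K(t,u)^p$, such that $(z,F(z))$ and $(t^m,\varphi)$ satisfy the same polynomial relations over $\Qbar$.
\item[$(ii)$] Given also $\alpha\in\Qbar^*$, it computes $\tau(\alpha)$ and a straight-line program for a vector $\varphi_\alpha\in\K(\alpha)(u)^p$ which satisfies the same polynomial relations over $\Qbar$ as $F(\alpha)$.
\item[$(iii)$] It computes all $\alpha\in\Qbar^*$ such that $\tau(\alpha)\ne r$.
\end{enumerate}
\end{theo}

Time is counted in bit operations, and the error probability can be made $2^{-k}$ at a cost polynomial in $k$. The programs are produced deterministically. They allow one to test any proposed relation in probabilistic polynomial time, and elimination applied to them gives back Theorem~\ref{th:FR}. We show in \S\ref{sec:ex} that there are obstacles to improving the form of this statement. Generators of the ideals may have doubly exponential degree. Task $(iii)$ is NP-hard if $\cE$ is not counted. A deterministic algorithm would derandomize identity testing for symbolic determinants.

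Next, let $n$ be the dimension over $\Qbar(z)$ of the space spanned by the $F_i$ and their derivatives, and put
\[
\kappa(x)=x(e_\infty-e_0)+\frac{x(n-x)}2,\qquad d=\inf_{\cA\ne\emptyset}\frac{r(\cA)}{|\cA|}.
\]

\begin{theo}\label{th:bound}
We have $\tau(\alpha)\le r$ for all $\alpha\in\Qbar^*$, and
\begin{equation}\label{eq:local}
\sum_{\alpha\in\Qbar^*}\big(r-\tau(\alpha)\big)\le\kappa(r).
\end{equation}
For all integers $1\le r\le n$ there are $E$-functions for which this is an equality. Moreover, every finite set $\cA\subset\Qbar^*$ satisfies
\begin{equation}\label{eq:global}
\tau(\cA)\ge d\,|\cA|-\kappa(d).
\end{equation}
\end{theo}

For $p=1$, a bound like \eqref{eq:local} comes from Fuchs' relation for the minimal equation (compare \cite{AR,BRS}). The equality $d=p$ means that the functions $F_i(\gamma z)$, $\gamma\in\Qbar^*$, are algebraically independent. In that case \eqref{eq:global} says that \emph{all} the numbers $F_i(\alpha)$, $\alpha\in\Qbar^*$, are algebraically independent once at most $\kappa(p)$ of them are removed. Our last result finds them.

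\begin{theo}\label{th:all}
The number $d$ is rational, and among the finite sets which maximize $d|\cA|-\tau(\cA)$ there is a smallest one, $\cA_0$. There is an algorithm which computes $d$ and $\cA_0$. If $d=p$, the ideal of polynomial relations between all the numbers $F_i(\alpha)$, $1\le i\le p$, $\alpha\in\Qbar^*$, is generated by the relations between those with $\alpha\in\cA_0$, and finitely many generators can be computed.
\end{theo}

We claim no complexity bound in Theorem~\ref{th:all}, and we have not optimized the polynomial in Theorem~\ref{th:poly}.

After some preliminaries in \S\ref{sec:prelim}, we compute a differential system without non-zero singularities in \S\ref{sec:linear}, and the Lie algebra of its Galois group in \S\ref{sec:lie}. In \S\ref{sec:orbit} we replace the values by an explicit orbit of an algebraic group. Theorems~\ref{th:poly}, \ref{th:bound} and \ref{th:all} are then proved in \S\S\ref{sec:poly}, \ref{sec:bound} and \ref{sec:all}, apart from the case of equality, which is among the examples of \S\ref{sec:ex}. We use freely the basic theory of algebraic groups \cite{Borel} and differential Galois theory \cite{PS}.

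\section{Straight-line programs and algebraic groups: preliminary facts}\label{sec:prelim}

A quantity is \emph{moderate} if it is bounded by a fixed polynomial in the size of the input and in $\cE$. Linear algebra over $\K$ or $\K(z)$, factorization in $\K[X]$ \cite{Lenstra} and Jordan decomposition take deterministic polynomial time, the field being part of the input. The algorithms of \S\S\ref{sec:prelim}--\ref{sec:orbit} consist of a bounded number of rounds of such operations, so the numbers they handle keep a moderate size.

A straight-line program, or simply a \emph{program}, is a list of field operations which computes a rational function from indeterminates and elements of $\K$.

\begin{lem}\label{lem:slp}
If $f\in\K(u)$ is given by a program, one can test whether $f=0$ in probabilistic polynomial time. If $f$ is known to be an element of $\K$ of size at most $h$, one can write it down in probabilistic time which is also polynomial in $h$.
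\end{lem}

\begin{proof}
This is standard. Keep numerators and denominators apart and use division-free determinants. The coordinates of $f$ in a $\Q$-basis of $\K$ then become quotients of elements of $\Z[u]$ given by division-free programs. Evaluate these at a random point, modulo a random prime with polynomially many digits. A non-zero one remains non-zero with high probability \cite{IM}. The second assertion follows by rational reconstruction.
\end{proof}

In particular, Gaussian elimination and Euclid's algorithm can be run on coefficients given by programs.

For a semisimple matrix $\xi$, let $T(\xi)$ be the smallest torus whose Lie algebra contains $\xi$. A \emph{parametrization} of a connected algebraic group is a dominant rational map from an affine space to it. The next lemma is an effective form of classical results of Chevalley; see \cite{FdG} for earlier algorithms for part $(a)$.

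\begin{lem}\label{lem:group}
One can compute in deterministic polynomial time
\begin{enumerate}
\item[$(a)$] from a semisimple $\xi\in M_n(\K)$, a basis of $\operatorname{Lie}T(\xi)$ contained in $\K[\xi]$;
\item[$(b)$] from a basis in $M_n(\K)$ of the Lie algebra of a connected algebraic subgroup of $\mathrm{GL}_n$, a program for a parametrization of this group.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\K[\xi]$ and let $\Omega$ be the set of eigenvalues of $\xi$, so that $E\otimes\C=\C^\Omega$. Let $\mathcal R=\{a\in\Q^\Omega:\sum a_\lambda\lambda=0\}$, and let $\Pi$ be the orthogonal projector onto $\mathcal R^\perp$. Then $T(\xi)$ is the subtorus of $(\C^*)^\Omega$ with Lie algebra $\Pi\C^\Omega$.

The orbits $O$ of $\operatorname{Gal}(\Qbar/\K)$ on $\Omega^2$ correspond to the primitive idempotents $e_O$ of $E\otimes_\K E$, which are found by factoring. The indicator function $1_O$ is an $\Omega\times\Omega$ matrix. It acts on $E$, additively and multiplicatively, by
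\[
f\mapsto\operatorname{Tr}\big(e_O(1\otimes f)\big),\qquad f\mapsto\operatorname{N}\big(1-e_O+e_O(1\otimes f)\big),
\]
the trace and norm being taken to $E\otimes1$. So we can compute the space $\mathcal I$ of rational combinations of the $1_O$ which kill $\xi$, that is, whose rows lie in $\mathcal R$. Since $\Pi$ is Galois invariant, $1-\Pi\in\mathcal I$. Moreover $\Pi$ is orthogonal to $\mathcal I$ for the standard scalar product of matrices. Hence $1-\Pi$ is the orthogonal projection of the identity on $\mathcal I$, and we can compute $\Pi=\sum\pi_O1_O$. This proves $(a)$. If $k$ is a common denominator of the $\pi_O$, the multiplicative action of $k\Pi$ on a generic element of $E$ parametrizes $T(\xi)$, and repeated squaring gives a short program for it.

For $(b)$, write each basis element as the sum of its semisimple part $\xi_j$ and its nilpotent part $\nu_j$. The product map from $\prod_j T(\xi_j)\exp(\C\nu_j)$ to the group has surjective differential at the identity, so it is dominant.
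\end{proof}

\section{Linear relations and formal solutions}\label{sec:linear}

Let $\theta=z\,d/dz$ and $R=\K[z,1/z]$. By Andr\'e's theorem \cite[\S4]{An1}, every $E$-function is annihilated by an operator whose leading coefficient is a power of $z$, and whose companion system has fundamental matrices at $0$ and $\infty$ of the form
\begin{equation}\label{eq:formal}
\Phi=H_0\,z^{S_0+N_0},\qquad \Phi_\infty=H_\infty\,z^{S_\infty+N_\infty}e^{\Lambda z}.
\end{equation}
Here $H_0$ is a matrix of convergent Laurent series in $z$, and $H_\infty$ one of formal Laurent series in $1/z$. The constant matrices in each product commute. For $a\in\{0,\infty\}$, $N_a$ is nilpotent and $S_a$ is semisimple with eigenvalues in $\Q\cap[0,1)$. The matrix $\Lambda$ is semisimple with algebraic eigenvalues.

It follows that the $R$-module $\cM$ generated by all $\theta^jF_i$ is finitely generated, hence free of rank $n$. A basis $Y$ of $\cM$ satisfies
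\begin{equation}\label{eq:system}
\theta Y=AY,\qquad F=MY,\qquad A\in M_n(R),\quad M\in M_{p,n}(R).
\end{equation}
The form \eqref{eq:formal} passes to direct sums and quotients of differential modules. From now on it refers to the system \eqref{eq:system}, and we put $\nabla=\theta-A$. We have $Y=\Phi y$ for a constant vector $y$ with $S_0y=N_0y=0$. Row $i$ of $M\Phi$ consists of solutions of $L_i$, and $M$ kills no non-zero solution of the system. So the eigenvalues of $S_a$ are fractional parts of exponents, and those of $\Lambda$ are among the $\lambda$'s of the introduction.

Let $m$ be the least common denominator of the exponents, and $t=z^{1/m}$. By uniqueness of Picard--Vessiot extensions, we may choose $\Phi_\infty$ so that $\Phi\mapsto\Phi_\infty$ defines an isomorphism of differential fields over $\C(t)$. Let $G\subset\mathrm{GL}_n(\C)$ be the Galois group over $\C(z)$, acting by $\Phi\mapsto\Phi g$. Let $\Gamma$ be its identity component and $\fg$ its Lie algebra.

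Let $\cP$ be the $\C[z,1/z]$-algebra generated by the entries of $\Phi^{\pm1}$. An element $f\in\cP$ is holomorphic on the universal cover of $\C^*$, and has an expansion at $0$ and one at $\infty$. Ignoring logarithms and exponentials, let $v_0(f)$ be the least exponent of $z$ in the first, and $-v_\infty(f)$ the greatest in the second. Let $\delta(f)$ be the least $b\ge0$ such that $v_0,v_\infty\ge-b$ on all $G$-conjugates of $f$. Then $\delta(fg)\le\delta(f)+\delta(g)$ and $\delta(\theta f)\le\delta(f)+1$. For matrices we take the minimum of $v_a$ and the maximum of $\delta$ over the entries. Leading exponents of solutions are roots of indicial polynomials, so that
\begin{equation}\label{eq:exp}
v_0(M\Phi)\ge e_0,\qquad v_\infty(M\Phi)\ge-e_\infty,\qquad\delta(M\Phi)\le\cE .
\end{equation}

For $f\in\cP^k$, let $\langle f\rangle\subset\C(z)^k$ be the orthogonal of the space of $\C(z)$-linear relations between its coordinates. The following is a form of Shidlovskii's lemma and Fuchs' relation, in the manner of \cite{BB,BRS}.

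\begin{lem}\label{lem:wronsk}
$(a)$ If $w\in\cP$ spans a $G$-stable line, then $w=z^se^{\lambda z}q(z)$ with $q\in\C[z]$, $q(0)\ne0$ and $\deg q=-v_0(w)-v_\infty(w)$.

$(b)$ If the conjugates of $g\in\cP\setminus\{0\}$ span a space of dimension at most $k$, then $v_0(g)$ and $v_\infty(g)$ are at most $2k\delta(g)+k^2$.

$(c)$ Let $f\in\cP^k$ solve a differential system of size $k$ over $\C(z)$. Then $\langle f\rangle$ and the conjugates of $f$ have the same span over the fraction field of $\cP$. Both $\langle f\rangle$ and $\langle f\rangle^\perp$ are generated by polynomial vectors of degree at most $2k\delta(f)$.
\end{lem}

\begin{proof}
$(a)$ The function $w'/w$ is rational. Its poles in $\C^*$ are simple, with positive integer residues. The expansions of $w$ show that it is $s/z+O(1)$ at $0$ and $\lambda+O(1/z)$ at $\infty$.

$(b)$ Take a basis $g_1=g,\ldots,g_l$ of conjugates, and $w=\det(\theta^{i-1}g_j)$. By $(a)$,
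\[
0\ge v_0(w)+v_\infty(w)\ge v_0(g)+v_\infty(g)-2(l-1)\delta(g)-l^2 ,
\]
and each of $v_0(g)$, $v_\infty(g)$ is at least $-\delta(g)$.

$(c)$ The span of the conjugates is $G$-stable, hence defined over $\C(z)$, which gives the first assertion. Conjugates independent over $\C$ remain so over the fraction field, because they solve the same system. Apply $(a)$ to the maximal minors of a basis of conjugates, whose ratios are rational. The Pl\"ucker coordinates of $\langle f\rangle$ are then proportional to polynomials of degree at most $2k\delta(f)$, and Cramer's rule concludes.
\end{proof}

Suppose in $(c)$ that $k$ and a known bound for $\delta(f)$ are moderate. Suppose also that one of the expansions of $f$ is a Laurent series over $\K$, computable in polynomial time to any moderate order. By $(b)$, a relation of moderate degree holds as soon as it holds to a moderate order. Hence \emph{$\langle f\rangle$ is defined over $\K(z)$ and is computed by solving one linear system of moderate size}.

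\begin{prop}\label{prop:system}
$(a)$ One can compute in polynomial time the matrices $A$ and $M$ for a basis $Y$ made of $E$-functions, and a moderate integer $b\ge1+\delta(\Phi^{\pm1})$.

$(b)$ One can choose $\Phi$ and $c\in\mathrm{GL}_n(\C)$ so that $S_0$ and $c^{-1}S_\infty c$ are diagonal, and $H_0$, $N_0$, $y$, $H_\infty c$, $c^{-1}\Lambda c$ have coefficients in $\K$. All of these except $c$ are computable in polynomial time, the series to any moderate order.
\end{prop}

\begin{proof}
$(a)$ Let $\nu\geq n$ be the sum of the orders of the $L_i$, and $\cM_j$ the module generated by the $\theta^lF_i$ with $l<j$. Choose $n$ independent generators of $\cM_\nu$ and write them as $DY$, for any basis $Y$. By Lemma~\ref{lem:wronsk}$(a)$ for $\det(D\Phi)$, the Laurent polynomial $\det D$ has at most $2n(\cE+\nu)$ non-zero roots, counted with multiplicity. This bounds $\dim_\K\cM/\cM_\nu$. The $\cM_j$ increase strictly until they reach $\cM$, so $\cM=\cM_j$ for $j=\nu+2\nu(\cE+\nu)$.

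For this $j$, the vector $f=(\theta^lF_i)_{l<j,\,i\le p}$ satisfies an explicit system $\theta f=A'f$ over $\K(z)$, and we compute $\langle f\rangle$. List $\K$-bases of its polynomial vectors of degree at most $0,1,2,\ldots$, and keep each vector which is $\K(z)$-independent of those already kept. We obtain a polynomial matrix $M'$ with $n$ columns and moderate degree. It has rank $n$ at every $\alpha\in\C$. Otherwise a combination of its columns, divided by $z-\alpha$, would have lower degree than the last column involved while being independent of the earlier ones.

So $M'$ has a left inverse over $\K[z]$, and $f=M'Y$ defines a basis $Y$ of $\cM$ made of $E$-functions. Then $M$ is a submatrix of $M'$, and $M'A=A'M'-\theta M'$ determines $A$. Since $\delta(M'\Phi)\le\cE+j$, Cramer's rule gives a moderate bound for $\delta(\Phi)$. Finally $\det\Phi$ is a constant times $z^se^{\lambda z}$ with $|s|\le n\delta(\Phi)$, so $\delta(\Phi^{-1})\le2n\delta(\Phi)$.

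$(b)$ Let $a\in\{0,\infty\}$, $s\in\Q\cap[0,1)$ and $\lambda\in\Qbar$; for $a=0$ read $\lambda=0$ and $\Lambda=0$. Let $V\subset\C^n$ be the subspace where $S_a=s$ and $\Lambda=\lambda$. The operator $\mathcal N=(\nabla+s+\lambda z)^n$ satisfies
\[
H_a^{-1}\mathcal NH_a=\big(\theta+s-S_a-N_a+(\lambda-\Lambda)z\big)^n .
\]
The right-hand side kills $V$. Looking at the joint eigenspaces of $S_a$ and $\Lambda$, one sees that it does not increase the valuation of a series whose constant term has no component in $V$. Now $v_a(H_a^{\pm1})\ge-b$. Hence a vector $h$ with $v_a(\mathcal Nh)\ge K+2b$ agrees to order $K$ with an element of $H_aV$. Conversely, elements of $H_aV$ truncated at order $K+4b+n$ satisfy this inequality. So linear algebra over $\K(\lambda)$ gives $H_aV$ to order $K$. Its non-zero elements have valuation in $[-b,b]$, so the echelon bases obtained for the various $K>b$ are compatible.

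At $0$ these bases are the columns of $H_0$. At $\infty$ take one $\lambda$ in each conjugacy class over $\K$, and replace each basis vector $h$ by the $\operatorname{Tr}_{\K(\lambda)/\K}(\lambda^kh)$, $0\le k<[\K(\lambda):\K]$. These are the columns of $H_\infty c$. The constants are read from $y=H_0^{-1}Y$ and $\nabla H_a=-H_a(S_a+N_a+\Lambda z)$.
\end{proof}

For a finite set $\cB\subset\Qbar^*$, the \emph{system attached to $\cB$} is the direct sum of the systems deduced from \eqref{eq:system} by $z\mapsto\gamma z$, $\gamma\in\cB$. We mark its data by the index $\cB$. It satisfies \eqref{eq:formal} and \eqref{eq:exp} with block diagonal matrices and the same $b$, and the blocks of $\Lambda_\cB$ are conjugate to the $\gamma\Lambda$. The linear independence of the coordinates of $Y$ will not be used again, so \S\S\ref{sec:lie}--\ref{sec:poly} apply to this system too, and to any subset of the rows of $M$.

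\section{The Lie algebra of the Galois group}\label{sec:lie}

Let $T=T(\Lambda)$, with Lie algebra $\ft$. The next statement is a variant of Ramis' density theorem (see \cite{PS}) in which no Stokes matrix appears.

\begin{prop}\label{prop:lie}
The algebra $\fg$ contains $N_0$, $N_\infty$ and $\Lambda$, and
\[
\fg=\C N_0+\sum_{g\in\Gamma}g\,\ft\,g^{-1}.
\]
For each $a\in\{0,\infty\}$, $G$ is generated by $\Gamma$ and $e^{2i\pi S_a}$. The Galois group over $\C(t)$ is $\Gamma$.
\end{prop}

\begin{proof}
The monodromy at $0$ and the formal monodromy at $\infty$ give $e^{2i\pi(S_a+N_a)}\in G$, whence $e^{2i\pi S_a}\in G$ and $N_a\in\fg$. The substitutions $e^{\lambda z}\mapsto\chi(\lambda)e^{\lambda z}$, with $\chi\in\operatorname{Hom}(\Qbar,\C^*)$, give $T\subset G$. The $G$-conjugates of $T$ generate a closed connected normal subgroup $G_1$. Its Lie algebra is generated by the conjugates of $\ft$. It is even their span, because this span is an ideal.

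The fixed field of $G_1$ is generated by $\cP^{G_1}$. If $f\in\cP^{G_1}$, no conjugate of $f$ has an exponential in its expansion at $\infty$. So its minimal equation is regular singular at $0$ and $\infty$, with solutions holomorphic on the universal cover of $\C^*$. All these solutions therefore lie in $\C[t^{\pm1},\log z]$. An element of this ring fixed by the monodromy is rational in $z$. Hence each $e^{2i\pi(S_a+N_a)}$ generates a Zariski dense subgroup of $G/G_1$.

This gives the generators of $G$, and $\fg=\C N_0+\operatorname{Lie}G_1$. As $e^{2i\pi S_\infty}$ centralizes $\ft$, the conjugates under $\Gamma$ suffice. Lastly, the elements of $\cP^\Gamma$ are algebraic over $\C(z)$ and lie in $\C[t^{\pm1},\log z]$, hence in $\C(t)$.
\end{proof}

Following Katz \cite{Katz}, and as in \cite{BCDW,DW}, we regard $\fg$ as a differential submodule of the endomorphisms. For $\xi\in\ft$, the matrix $\Phi\xi\Phi^{-1}$ has expansion $H_\infty\xi H_\infty^{-1}$ at $\infty$. We put
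\[
\widehat N=H_0N_0H_0^{-1}=\Phi N_0\Phi^{-1},\qquad\widehat\Lambda=H_\infty\Lambda H_\infty^{-1}.
\]
These matrices solve $\theta X=[A,X]$ and have $\delta\le2b$. Lemma~\ref{lem:group}$(a)$, applied to $c^{-1}\Lambda c$, gives their expansions over $\K$ for $\xi$ in a basis of $\ft$, with no need to know $c$. So we compute in polynomial time
\[
\fG=\langle\widehat N\rangle+\sum_\xi\langle\Phi\xi\Phi^{-1}\rangle\subset M_n(\C(z)).
\]
By Lemma~\ref{lem:wronsk}$(c)$ and Proposition~\ref{prop:lie}, $\fG$ has the same span as $\Phi\fg\Phi^{-1}$. Let $\fu$ be the Lie algebra of the unipotent radical of $\Gamma$. It is the kernel of the form $\operatorname{tr}(\xi\xi')$ on $\fg$. So it corresponds to the kernel $\fU$ of this form on $\fG$, which we also compute.

\section{Reduction to an orbit of an algebraic group}\label{sec:orbit}

Put $\Theta_a=H_az^{S_a}$, so that $v_a(\Theta_a^{\pm1})\ge-b$. On the projective line with coordinate $t$, let $\cV$ be the vector bundle which is trivial with fibre $\C^n$ over $\C^*$, and for which $\Theta_a$ is a formal frame at $a\in\{0,\infty\}$. In these two frames $\nabla$ reads
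\begin{equation}\label{eq:frames}
\theta-N_0\qquad\text{and}\qquad\theta-N_\infty-\Lambda z .
\end{equation}
By the Galois correspondence over $\C(t)$, the $\nabla$-stable subbundles of $\cV$ correspond to the $\Gamma$-stable subspaces $V\subset\C^n$. The subbundle attached to $V$ is the constant subspace $V$ in the frame $\Phi$. The same is true in the frames $\Theta_a$, since $N_0,N_\infty,\Lambda\in\fg$. This applies equally to tensor constructions and their subquotients, and to $\Gamma$-linear maps through their graphs. We obtain an exact functor $V\mapsto\cV[V]$ from $\Gamma$-modules to bundles with an operator $\nabla$, compatible with tensor operations.

By the Birkhoff--Grothendieck theorem, $\cV[V]\simeq\bigoplus\cO(k_i)$. We call the $k_i$ the \emph{degrees} of $V$. Part $(a)$ below adapts an argument familiar from the Riemann--Hilbert problem \cite{AB}.

\begin{lem}\label{lem:deg}
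$(a)$ If $\dim V=k$, the sum of any $j$ degrees of $V$ has modulus at most $mj(k-j)/2$.

$(b)$ If the degrees of the semisimplification of $V$ lie in an interval, so do those of every subquotient of $V$.
\end{lem}

\begin{proof}
$(a)$ By \eqref{eq:frames}, the connection on $\det\cV[V]$ has no residue at any point, so $\deg\cV[V]=0$. Order the degrees as $k_1\ge\dots\ge k_k$, and suppose that $k_i>k_{i+1}+m$. Let $\mathcal W=\bigoplus_{l\le i}\cO(k_l)$. Then $\nabla$ induces an $\cO$-linear map $\mathcal W\to(\cV[V]/\mathcal W)(m)$, which must vanish. So $\mathcal W$ is $\nabla$-stable, and both $\mathcal W$ and the quotient have degree $0$. This gives $k_i\le0\le k_{i+1}$, a contradiction. Hence all gaps are at most $m$, and
\[
k\sum_{i\le j}k_i=\sum_{i\le j<l}(k_i-k_l)\le m\sum_{i\le j<l}(l-i)=\frac{mk\,j(k-j)}2 .
\]
The lower bound follows on replacing $j$ by $k-j$.

$(b)$ The composition factors of a subquotient are direct summands of the semisimplification. The condition on the degrees amounts to the vanishing of $H^0$ of one twist and $H^1$ of another, so it is stable under extensions.
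\end{proof}

Recall that in characteristic $0$ semisimplification commutes with tensor operations. We now compute a reduced form of the system in the sense of Kolchin and Kovacic (see \cite{BCDW,DW} for other methods).

\begin{prop}\label{prop:reduced}
One can compute in deterministic polynomial time a basis of $\fg$ in $M_n(\K)$, and a matrix $P\in\mathrm{GL}_n(R)$ such that $\Psi=Pz^{S_0}$ satisfies $\Psi(z)\in\Phi(z)\Gamma$ at every point of the universal cover of $\C^*$.
\end{prop}

\begin{proof}
For a matrix $X$ put $w_a(X)=v_a(\Theta_a^{-1}X\Theta_a)$; this is unchanged if $\Theta_\infty$ is replaced by $\Theta_\infty c$. We look for $X\in\fG$ and $X'\in\fU$, with entries in $R$, such that
\begin{equation}\label{eq:X}
w_0(X-\widehat N)>0,\qquad w_\infty(X+X'-z\widehat\Lambda)\ge0,\qquad w_0(X'),\,w_\infty(X')\ge-n .
\end{equation}
Only the powers $z^j$ with $|j|\le2b+n$ can occur in $X$ and $X'$. So \eqref{eq:X} is an inhomogeneous linear system over $\K$ of moderate size.

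\smallskip
\emph{Step 1: this system has a solution.} It is enough to find one with entries in $\C[t^{\pm1}]$. Indeed the conditions are invariant under $t\mapsto e^{2i\pi/m}t$, so averaging gives a solution over $\C[z^{\pm1}]$, and then there is one over $R$.

Let $V_j=\fu^j\C^n$, so that $V_n=0$, and let $\overline V=\bigoplus V_j/V_{j+1}$. This is the semisimplification of $\C^n$, and $\fg/\fu$ is a direct summand of the semisimple module $\operatorname{End}\overline V$. Put $\cG=\cV[\fg]$ and $\cU=\cV[\fu]$. By Lemma~\ref{lem:deg}, the degrees of $\operatorname{End}\overline V$, and hence those of $\fu$, are at least $-m(n-1)$. Therefore
\begin{equation}\label{eq:H1}
H^1(\cU(k))=0\qquad\text{for }k\ge mn-1 .
\end{equation}

Write $\cV[\overline V]=\bigoplus\cO(k_i\cdot\infty)$, and let $\nabla^*$ act as $\theta$ on each summand. It preserves regular sections at every point, and sends those at $0$ to sections vanishing at $0$. So $\nabla^*-\nabla$ is a rational endomorphism of $\cV[\overline V]$. By \eqref{eq:frames} it is regular on $\C$, takes the same value as $\widehat N$ at $0$, and has the same polar part as $z\widehat\Lambda$ at $\infty$. Its projection to the summand $\cG/\cU$ has the same three properties.

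By \eqref{eq:H1} for $\cU(mn\cdot\infty-0)$, this projection lifts to a global section $X$ of $\cG(mn\cdot\infty)$ with the same value as $\widehat N$ at $0$. The polar part of $z\widehat\Lambda-X$ at $\infty$ then lies in $\cU$. By \eqref{eq:H1} for $\cU(mn\cdot0)$, it is the polar part of a global section $X'$ of $\cU(mn\cdot0+mn\cdot\infty)$. This pair satisfies \eqref{eq:X}.

\smallskip
\emph{Step 2: definition of $\Psi$.} Take any solution over $R$ and put $\nabla'=\nabla+X$. In the frame $\Theta_0$, $\nabla'$ is $\theta$ plus a holomorphic $\fg$-valued function of $t$ vanishing at $0$. So it has a unique fundamental matrix $\Psi=\Theta_0U(t)$ with $U$ holomorphic and $U(0)=1$, and $U$ takes its values in $\Gamma$. Thus $\Phi^{-1}\Psi=z^{-N_0}U$ lies in $\Gamma$ near $0$, and everywhere by analytic continuation. By uniqueness, $t\mapsto e^{2i\pi/m}t$ multiplies $\Psi$ on the right by $e^{2i\pi S_0}$. So $P=\Psi z^{-S_0}$ is single-valued in $z$.

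\smallskip
\emph{Step 3: $P$ is a Laurent polynomial of moderate degree.} In the frame $\Theta_\infty$, the operator $\nabla'+X'$ belongs to $\theta+\fg[[1/t]]$, and $X'$ to $z^n\fu[[1/t]]$. Hence $\nabla'$ preserves the lattice
\[
\mathcal L=\Theta_\infty\sum_{0\le j<n}z^{n(j+1)}V_j[[1/t]] .
\]
Let $E$ be the finite-dimensional space of rational sections of $\cV$ which are regular on $\C$ and lie in $\mathcal L$ at $\infty$. Let $E_0$ be the subspace of those vanishing at $0$. The space $E$ contains the global sections of $\cV(mn\cdot\infty)$, so it maps onto the fibre at $0$ by Lemma~\ref{lem:deg}$(a)$.

We have $\nabla'E\subset E_0$. Moreover $\nabla'$ is injective on $E_0$, because it multiplies a leading term in $t^k$ by $k/m$. So it is bijective on $E_0$, and every element of $E$ is congruent modulo $E_0$ to a solution of $\nabla'$. The columns of $\Psi$ therefore lie in $E$.

Thus $P$ involves only the powers $z^j$ with $-b-1\le j\le b+n^2$. It is the unique such matrix with $\nabla'(Pz^{S_0})=0$ and $v_0(\Theta_0^{-1}Pz^{S_0}-1)>0$. This is a moderate linear system over $\K$, so $P$ has entries in $R$ and we can compute it. Its determinant does not vanish on $\C^*$. Finally, $\fg$ is the set of constant matrices $\xi$ with $\Psi\xi\Psi^{-1}\in\fG\otimes\C(t)$. This is again a moderate linear system over $\K$, since only moderately many powers of $t$ occur.
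\end{proof}

In particular $\Gamma$ is defined over $\K$. For $w\in\Gamma y$, consider the linear map
\[
J(z,w):\fg\to\C^p,\qquad\xi\mapsto M(z)\Psi(z)\,\xi w .
\]
The description of relations by an orbit goes back to \cite{Beukers,An2}. What we gain here is that the orbit is explicit.

\begin{prop}\label{prop:orbit}
A polynomial over $\Qbar$ vanishes at $(z,F(z))$ if and only if it vanishes at $(z,M\Psi w)$ for all $w\in\Gamma y$. For $\alpha\in\Qbar^*$ and any determination of $\Psi(\alpha)$, a polynomial over $\Qbar$ vanishes at $F(\alpha)$ if and only if it vanishes on $M(\alpha)\Psi(\alpha)\Gamma y$. Consequently
\[
r=\max_{z,w}\operatorname{rank}J(z,w),\qquad\tau(\alpha)=\max_w\operatorname{rank}J(\alpha,w)\le r .
\]
\end{prop}

\begin{proof}
By the action of $\Gamma$, a relation over $\Qbar[z]$ satisfied by $Y=\Phi y$ holds on $\Phi(z)\Gamma y=\Psi(z)\Gamma y$ for every $z$. Conversely this set contains $Y(z)$. A relation satisfied by $F(\alpha)=M(\alpha)Y(\alpha)$ is one satisfied by $Y(\alpha)$. It lifts by Theorem~\ref{th:B}, so the same argument applies. As $\Psi$, $\Gamma$ and $y$ are defined over $\Qbar$, the numbers $r+1$ and $\tau(\alpha)$ are the dimensions of the images of $(t,g)\mapsto(t^m,M\Psi gy)$ and of $g\mapsto M(\alpha)\Psi(\alpha)gy$. These are the generic ranks of the differentials.
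\end{proof}

\section{Completion of the proof of Theorem \ref{th:poly}}\label{sec:poly}

Write $S=S_0=\operatorname{diag}(s_1,\ldots,s_n)$ and $Q=MP$. The integer $m$ may be exponentially large, so we must avoid the field $\K(\alpha^{1/m})$. Say that a matrix $\xi$ is \emph{homogeneous of weight} $\varepsilon\in[0,1)$ if its $(i,j)$ entry vanishes unless $s_i-s_j\equiv\varepsilon\bmod1$. Then $\xi(z)=z^{-\varepsilon}z^S\xi z^{-S}$ is a Laurent polynomial in $z$.

Since $e^{2i\pi S}\in G$, every $G$-stable subspace of $\fg$ has a homogeneous basis. Let $(\xi_j)$ be one for $\fg$, over $\K$. The $\xi_j(\alpha)$ form a basis of the Lie algebra of $\Gamma_\alpha=\alpha^S\Gamma\alpha^{-S}$, so this group does not depend on the determination of $\alpha^S$. As $Sy=0$, we have $M(\alpha)\Psi(\alpha)\Gamma y=Q(\alpha)\Gamma_\alpha y$.

\begin{proof}[Proof of parts $(i)$ and $(ii)$]
Lemma~\ref{lem:group}$(b)$ gives parametrizations $g(u)$ of $\Gamma$ over $\K$, and $g_\alpha(u)$ of $\Gamma_\alpha$ over $\K(\alpha)$. By Proposition~\ref{prop:orbit} we may take
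\[
\varphi=Q(t^m)\,t^{mS}g(u)y,\qquad\varphi_\alpha=Q(\alpha)g_\alpha(u)y,
\]
the powers of $t$ being computed by repeated squaring. The numbers $r$ and $\tau(\alpha)$ are the ranks of the matrices with columns $Q(t^m)t^{mS}\xi_jg(u)y$ and $Q(\alpha)\xi_j(\alpha)g_\alpha(u)y$. Lemma~\ref{lem:slp} computes them.
\end{proof}

Part $(iii)$ is the case $\fk=\fg$ of the next proposition. The general case will be used in \S\ref{sec:all}.

\begin{prop}\label{prop:drop}
Let $\fk\subset\fg$ be a $G$-stable subspace, given by a basis over $\K$. Let $\sigma$ be the maximal rank of $J(z,w)$ on $\fk$, and $\sigma_\alpha$ the maximal rank for $z=\alpha$. The set of $\alpha\in\C^*$ with $\sigma_\alpha<\sigma$ is a finite subset of $\Qbar$, computable in probabilistic polynomial time.
\end{prop}

\begin{proof}
We may assume $\sigma\ge1$. Let $(\eta_j)$ be a homogeneous basis of $\fk$. Then $\sigma_\alpha$ is the maximal rank of the matrix $(Q(\alpha)\eta_j(\alpha)w)_j$ for $w\in\Gamma_\alpha y$, so it does not depend on the determination of $\alpha^S$.

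\smallskip
\emph{Step 1: these points have moderate logarithmic height.} As in Lemma~\ref{lem:group}, a generic element of $\Gamma$ is a product $g=\prod_j(\sum_\lambda x_{j,\lambda}E_{j,\lambda})\exp(u_j\nu_j)$. Here the $E_{j,\lambda}$ are the spectral projectors of $\xi_j$, $\nu_j$ is its nilpotent part, and $x$ ranges over a torus. Take a non-zero minor of size $\sigma$ of $(Qz^S\eta_jgy)_j$, and write it as
\[
\sum_{\varepsilon,\chi,\beta}q_{\varepsilon,\chi,\beta}(z)\,z^\varepsilon\chi(x)u^\beta .
\]
The sum is over distinct triples made of $\varepsilon\in[0,1)$, a character $\chi$ of the torus and a monomial $u^\beta$, and the $q$'s are Laurent polynomials. If $\sigma_\alpha<\sigma$, the minor vanishes for all $x$, $u$ and all determinations of $\alpha^{1/m}$. So $\alpha$ is a root of every $q$.

Before its terms are collected, the minor is a polynomial over $\Z$ in $z^{\pm1}$, the $z^{s_i}$, $x$, $u$, and moderately many algebraic numbers of moderate height. Its degree is moderate, and so is the logarithm of the sum of the moduli of its coefficients. Hence a non-zero $q$ has moderate degree and height, and its roots have moderate height.

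\smallskip
\emph{Step 2: a test polynomial.} Let $\fg'$ be the span of the nilpotent elements of $\fg$. It contains $N_0$ and, by the Levi decomposition, $[\fg,\fg]$. So $\Gamma$ acts trivially on $\fg/\fg'$, and this quotient is the image of $\ft$ by Proposition~\ref{prop:lie}. Then $e^{2i\pi S_\infty}$ acts trivially too, and hence all of $G$ does. The elements of non-zero weight therefore lie in $\fg'$. Let $Z$ be the identity component of the centralizer of $S$ in $\Gamma$; its Lie algebra is the part of $\fg$ of weight $0$. We conclude that $\operatorname{Lie}\Gamma_\alpha$ is spanned by $\operatorname{Lie}Z$ and nilpotent matrices $\nu'_1,\ldots,\nu'_l$, with $l\le n^2$.

Let $D(z,w)=\det\big(U\,(Q(z)\eta_j(z)w)_j\,U'\big)$, where $U$ and $U'$ are matrices of indeterminates with $\sigma$ rows and $\sigma$ columns respectively. Let $h(u)$ parametrize $Z$. Substitute
\[
w=\exp\Big(\sum_jx_j\xi_j(z)\Big)h(u)y
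\]
in $D$, and keep the terms of degree at most $\sigma n^3$ in the new indeterminates $x_j$. The result $\widetilde D(z)$ is a Laurent polynomial of moderate degree over $\K(v)$, where $v=(U,U',x,u)$. Its coefficients have programs of moderate length: replace $x$ by $\epsilon x$ and compute modulo $\epsilon^{\sigma n^3+1}$, with a division-free determinant.

We claim that $\widetilde D(\alpha)=0$ if and only if $\sigma_\alpha<\sigma$. If $\sigma_\alpha<\sigma$, then $D(\alpha,\cdot)$ vanishes on $\Gamma_\alpha y$, so $\widetilde D(\alpha)=0$. Suppose now that $\sigma_\alpha=\sigma$. The products $e^{x_1\nu'_1}\cdots e^{x_l\nu'_l}h$, with $h\in Z$, are dense in $\Gamma_\alpha$. So for generic $h$, $D(\alpha,e^{x_1\nu'_1}\cdots e^{x_l\nu'_l}hy)$ is a non-zero polynomial in $x$, of degree at most $\sigma n^3$. Thus the function $g\mapsto D(\alpha,ghy)$ on $\Gamma_\alpha$ vanishes to order at most $\sigma n^3$ at $g=1$. This order can be read in exponential coordinates, so $\widetilde D(\alpha)\ne0$.

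\smallskip
\emph{Step 3: the roots.} By Steps 1 and 2, $\widetilde D\ne0$. Multiply it by the power of $z$ which makes it a polynomial with non-zero constant term. Let $W$ be the monic gcd of $\widetilde D$ and of its copy in new indeterminates $v'$. A root of $W$ is algebraic over both $\K(v)$ and $\K(v')$, hence over $\K$. So $W\in\K[z]$, and its roots are exactly the points we seek. Euclid's algorithm gives programs for its coefficients. These have moderate size by Step 1, so Lemma~\ref{lem:slp} writes them down. It remains to factor $W$.
\end{proof}

\section{Counting the exceptional values: proof of Theorem \ref{th:bound}}\label{sec:bound}

\begin{prop}\label{prop:count}
Let $\cB\subset\Qbar^*$ be finite and non-empty. Let $I\subset\{1,\ldots,p\}\times\cB$ be such that the functions $F_i(\gamma z)$, $(i,\gamma)\in I$, are algebraically independent over $\Qbar(z)$. Let $\tau_I(\alpha)$ be the transcendence degree of their values at $\alpha$. Then
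\[
\sum_{\alpha\in\Qbar^*}\big(|I|-\tau_I(\alpha)\big)\le|\cB|\;\kappa\big(|I|/|\cB|\big).
\]
\end{prop}

\begin{proof}
Put $k=|I|$, which we may assume positive. Work with the system attached to $\cB$, keeping in $M$ only the rows indexed by $I$. Let $V\subset\bigwedge^k\C^{n|\cB|}$ be the $\Gamma$-module spanned by the vectors $\xi_1w\wedge\dots\wedge\xi_kw$, for all $\xi_j\in\fg$ and $w\in\Gamma y$. The exterior product of the rows of $M$ defines a rational section $\omega$ of $\cV[V^\vee]$, regular over $\C^*$.

In the frame $\Psi$, the values of $\omega$ on these generators of $V$ are the minors of size $k$ of the maps $J(z,w)$. So $\omega\ne0$ by Proposition~\ref{prop:orbit}. A determinant vanishes at least to the order of its corank. Hence $\omega$ vanishes to order at least $k-\tau_I(\alpha)$ at each of the $m$ points $t$ above $\alpha$. By \eqref{eq:exp}, which also holds for $M\Theta_0$ and $M\Theta_\infty$, its order is at least $mke_0$ at $0$ and at least $-mke_\infty$ at $\infty$. It therefore generates a line subbundle of degree at least
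\[
m\sum_\alpha\big(k-\tau_I(\alpha)\big)-mk(e_\infty-e_0).
\]

On the other hand, $V^\vee$ is a quotient of $\bigwedge^k(\C^{n|\cB|})^\vee$. The semisimplification of the latter is $\bigwedge^k\bigoplus_{\gamma\in\cB}\overline V_\gamma^\vee$, where each $\overline V_\gamma$ has dimension $n$. By Lemma~\ref{lem:deg} and concavity, the degrees of $V^\vee$ are at most
\[
\max_{\sum k_\gamma=k}\ \sum_{\gamma\in\cB}\frac{mk_\gamma(n-k_\gamma)}2\le\frac{mk}2\Big(n-\frac k{|\cB|}\Big).
\]
This also bounds the degree of any line subbundle, and the proposition follows.
\end{proof}

Taking $\cB=\{1\}$ and a transcendence basis for $I$ gives \eqref{eq:local}, since $\tau_I(\alpha)\le\tau(\alpha)$.

We deduce \eqref{eq:global} by averaging over dilations. Let $\cA\ne\emptyset$, and for $\cB$ and $I$ as above put $I_\alpha=\{(i,\gamma)\in I:\gamma\alpha\in\cA\}$. Then $|I|-\tau_I(\alpha)\ge|I_\alpha|-\tau(\cA)$ and $\sum_\alpha|I_\alpha|=|I|\,|\cA|$. Summing over $\alpha\in\cA\cB^{-1}$, we obtain
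\[
|I|\,|\cA|-|\cA\cB^{-1}|\,\tau(\cA)\le|\cB|\,\kappa(|I|/|\cB|).
\]
The group generated by $\cA$ has the form $\mu\times\Z^k$ with $\mu$ finite. Take $\cB=\mu\times[-h,h]^k$; we may add a generator to ensure $k\ge1$. By the definition of $d$ we can choose $I$ with $|I|=\lceil d|\cB|\rceil$. As $h\to\infty$ we have $|\cA\cB^{-1}|/|\cB|\to1$ and $|I|/|\cB|\to d$, which gives \eqref{eq:global}. The same limit in Proposition~\ref{prop:count} gives $\kappa(d)\ge0$, which is the case $\cA=\emptyset$.

\section{Values at all algebraic points: proof of Theorem \ref{th:all}}\label{sec:all}

Running time plays no role in this section, so programs can be expanded and all tests made deterministic. Enlarge $\K$ so that it contains the eigenvalues of $\Lambda$. Let $\Sigma$ be the set of their non-zero differences, and $\Delta\subset\K^*$ the group generated by $\Sigma$ and $2$. Multiplicative relations between algebraic numbers are computable \cite{Masser}. So we can write $\Delta=\mu\times\Z^k$, with $\mu$ finite and $k\ge1$, and we can test membership in $\Delta$.

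Fix a lexicographic order on $\Z^k$, for some ordering and signs of the coordinates. It orders the classes modulo $\mu$ inside each class modulo $\Delta$. A \emph{top layer} of a finite set $\cA$ is a set $\cA\cap\alpha\mu$, where $\alpha\mu$ is the greatest class in $\alpha\Delta$ which meets $\cA$.

For a set function $f$, write $f(\cC\,|\,\cD)=f(\cC\cup\cD)-f(\cD)$. Ranks and transcendence degrees are monotone and submodular, so for them this quantity does not increase with $\cD$.

\begin{prop}\label{prop:layer}
We have $|\mu|\,d\in\Z$. One can compute $d$, and a finite set $\cX\subset\Qbar^*$ such that $\tau(\cC\,|\,\cA\setminus\cC)\ge d|\cC|$ whenever $\cC$ is a top layer of a finite set $\cA$ and $\cC\not\subset\cX$.
\end{prop}

\begin{proof}
Let $\cB=\mu\times[-h,h]^k$ and $\cB^+=\mu\times[-h-h_0,h+h_0]^k$, where $h_0\geq0$ is fixed so that $\cB\Sigma\Sigma^{-1}\subset\cB^+$. Let $\fk$ be the ideal of $\fg_{\cB^+}$ generated by the eigenvectors of $\operatorname{ad}\Lambda_{\cB^+}$ with eigenvalue in $\cB\Sigma$. It is stable under $G_{\cB^+}$ by Proposition~\ref{prop:lie}, so it does not depend on the choice of $\Phi_\infty$. It has three further properties.

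\smallskip
$(a)$ \emph{For every finite $\cB'\supset\cB^+$, the elements of $\fk$, extended by zero blocks, belong to $\fg_{\cB'}$.} Indeed $\fg_{\cB'}\to\fg_{\cB^+}$ is onto and $\operatorname{ad}\Lambda_{\cB'}$ is semisimple. So each generator of $\fk$ lifts to an eigenvector with the same eigenvalue. Block $\gamma$ of this lift is zero unless the eigenvalue is in $\gamma\Sigma$, which forces $\gamma\in\cB^+$. The ideal generated by the lifts is then also zero outside $\cB^+$, and maps onto $\fk$.

$(b)$ \emph{The image of $\fk$ in $\fg_\cB$ has codimension at most $c_0=[\K:\Q]+1$.} Indeed it contains the eigenspaces of $\operatorname{ad}\Lambda_\cB$ for all non-zero eigenvalues, so $T_\cB$ acts trivially on the quotient. By Proposition~\ref{prop:lie}, the quotient is spanned by the images of $\ft_\cB$ and $N_0$. Finally $\dim\ft_\cB\le[\K:\Q]$, because the eigenvalues of $\Lambda_\cB$ lie in $\K$.

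$(c)$ \emph{The ideal $\fk$ is computable.} For the system attached to $\cB^+$, we can expand the matrix $\Psi^{-1}\Theta_\infty c$ in $1/t$. For any ideal $\mathfrak a$ of $\fg_{\cB^+}$, it conjugates $(c^{-1}\mathfrak ac)((1/t))$ onto $\mathfrak a((1/t))$. So each of $\mathfrak a$ and $c^{-1}\mathfrak ac$ is spanned by the Laurent coefficients of the conjugates of a basis of the other, and its dimension tells us when to stop. In this way we compute $c^{-1}\fg_{\cB^+}c$, then $c^{-1}\fk c$ from the known matrix $c^{-1}\Lambda_{\cB^+}c$, and then $\fk$.

\smallskip
For $\cD\subset\cB^+$, let $\sigma(\cD)$ and $\sigma_\beta(\cD)$ be the ranks of Proposition~\ref{prop:drop}, for $\fk$ and the rows $F_i(\gamma z)$, $\gamma\in\cD$. The set of $\beta$ with $\sigma_\beta\ne\sigma$ is finite and computable. The function $\sigma$ is invariant under $\mu$. Indeed, for $\zeta\in\mu$, the substitution $z\mapsto\zeta z$ permutes the blocks of the system and multiplies $\Lambda_{\cB^+}$ by $\zeta$, while $\zeta\cB\Sigma=\cB\Sigma$. Moreover, for $\cC\subset\cB^+$ and any finite $\cD\subset\Qbar^*$,
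\begin{equation}\label{eq:cond}
\tau(\beta\cC\,|\,\beta\cD)\ge\sigma_\beta(\cC\,|\,\cD\cap\cB^+),\qquad r(\cC\,|\,\cD)\ge\sigma(\cC\,|\,\cD\cap\cB^+).
\end{equation}
To see this, apply Proposition~\ref{prop:orbit} to $\cB'=\cB^+\cup\cD$, with $w$ generic (and $z$ generic for $r$). Each left-hand side is the rank of the rows of $J$ indexed by $\cC$, on the kernel of the rows indexed by $\cD$. By $(a)$, the right-hand side is the same rank on the part of this kernel which lies in $\fk$.

For $\gamma\in\cB^+$, let $\cB^+_{<\gamma}$ be the union of the classes of $\cB^+$ less than $\gamma\mu$. Choose $\gamma$ so that $\ell=\sigma(\gamma\mu\,|\,\cB^+_{<\gamma})$ is maximal. The function $f(\cC)=\sigma(\cC\,|\,\cB^+_{<\gamma})$ on subsets of $\gamma\mu$ is submodular and $\mu$-invariant. The non-empty sets minimizing $f(\cC)/|\cC|$ are therefore stable under unions and under $\mu$, so $\gamma\mu$ is one of them. Thus $f(\cC)\ge\ell|\cC|/|\mu|$.

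Let $\cC$ be a top layer of $\cA$, let $\alpha\in\cC$, and put $\beta=\alpha/\gamma$. Then $\beta^{-1}\cC\subset\gamma\mu$ and $\beta^{-1}(\cA\setminus\cC)\cap\cB^+\subset\cB^+_{<\gamma}$. As $r$ is invariant under dilation, \eqref{eq:cond} gives
\[
r(\cC\,|\,\cA\setminus\cC)\ge\ell|\cC|/|\mu| .
\]
The same holds for $\tau$, provided that $\alpha$ is outside $\cX=\{\gamma\beta:\sigma_\beta\ne\sigma\}$.

It remains to show that $\ell/|\mu|=d$ for a suitable $h$. Removing top layers one at a time gives $r(\cA)\ge\ell|\cA|/|\mu|$ for all $\cA$. On the other hand, the choice of $\gamma$ and $(b)$ give $\ell|\cB^+|/|\mu|\ge\sigma(\cB^+)\ge\sigma(\cB)\ge r(\cB)-c_0$. Since $\ell\le p|\mu|$, we obtain
\[
0\le d-\frac\ell{|\mu|}\le\frac{p\,|\cB^+\setminus\cB|+c_0}{|\cB|}.
\]
The right-hand side tends to $0$ as $h\to\infty$. Hence $|\mu|d\in\Z$, and $d=\ell/|\mu|$ as soon as the right-hand side is less than $1/|\mu|$.
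\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
The function $\tau(\cA)-d|\cA|$ is submodular, takes its values in $|\mu|^{-1}\Z$, and is bounded below by \eqref{eq:global}. So it attains its minimum, and the minimizing sets are stable under intersection. This gives $\cA_0$.

Apply Proposition~\ref{prop:layer} to $2k$ orders, one beginning with each coordinate of $\Z^k$ and each sign. Let $\cX$ be the union of the sets obtained. By minimality of $\cA_0$, all its top layers for these orders lie in $\cX$. So $\cA_0$ meets only classes $\alpha\Delta$ which meet $\cX$. In each of them, every coordinate of a point of $\cA_0$ lies between the least and the greatest value of that coordinate on $\cX\cap\alpha\Delta$. Thus $\cA_0$ is contained in a computable finite set, and we find it by computing $\tau$ on all subsets with Theorem~\ref{th:poly}$(ii)$.

If $d=p$, then $\tau(\cA\,|\,\cA_0)\ge p|\cA|$ for every $\cA$ disjoint from $\cA_0$. So the values at points outside $\cA_0$ are algebraically independent over the field generated by the values on $\cA_0$. The relations between the latter therefore generate the whole ideal. Generators are obtained by elimination from Theorem~\ref{th:poly}$(ii)$, applied at $z=1$ to the $F_i(\alpha z)$, $\alpha\in\cA_0$.
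\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{Equality in \eqref{eq:local}.}
Let $1\le r\le n$. The $E$-function $g=\sum_kz^{nk}/k!^n$ satisfies $\theta^ng=(nz)^ng$. The only exponent of this equation at $0$ is $0$, and its formal solutions at $\infty$ begin with $e^{n\zeta z}z^{-(n-1)/2}$, where $\zeta^n=1$. For $n\ge2$ the identity component of its Galois group is $\mathrm{SL}_n$ or $\mathrm{Sp}_n$ \cite{Katz}, and for $n=1$ we have $g=e^z$. So $g,\theta g,\ldots,\theta^{n-1}g$ are algebraically independent.

Let $D\ge r-1$, and take $F_j=q_j\,\theta^{j-1}g$ for $1\le j\le r$, with their minimal operators. Here $q_j\in\Q[z]$ has degree $D-j+1$, and $q_1\cdots q_r$ has simple non-zero roots. Then $e_0=0$ and $e_\infty=D-(n-1)/2$, so that
\[
\kappa(r)=rD-\frac{r(r-1)}2=\deg(q_1\cdots q_r).
\]
Each root contributes at least $1$ to the sum in \eqref{eq:local}, which is therefore an equality. This completes the proof of Theorem~\ref{th:bound}.

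\paragraph{Several points.}
Siegel \cite{Siegel} proved that the numbers $J_0(\alpha)$, $J_0'(\alpha)$, for $\alpha\in\Qbar^*$ taken up to sign, are algebraically independent. Let $F=q(z^2)J_0(z)$, where $q$ has $D$ simple non-zero roots and degree $D$. Then $d=1/2$ and $\kappa(d)=D+1/8$, while $d|\cA|-\tau(\cA)=D$ when $\cA$ is the set of roots of $q(z^2)$. As this quantity lies in $\frac12\Z$, \eqref{eq:global} gives its exact maximum here.

Now let $N\ge1$ and $F=(z^2-1)J_0(z)+(z^2-4^N)J_0(2z)$. Every $F(\alpha)$ with $\alpha\in\Qbar^*$ is transcendental, so Theorem~\ref{th:FR}$(iii)$ returns only $0$. But $F(1),F(2),\ldots,F(2^N)$ are $N+1$ linear forms in the $N$ numbers $J_0(2),\ldots,J_0(2^N)$. The resulting relation and parity generate all the others, and $\cA_0=\{\pm1,\pm2,\ldots,\pm2^N\}$.

\paragraph{The role of $\cE$.}
Let $f,g\in\Z[X]$ be sparse polynomials with $k$ terms in all and exponents written in binary, and let $F=f(1+z)e^z+g(1+z)e^{2z}$. The operator whose solutions are spanned by the $k$ functions $(1+z)^Ne^{jz}$ occurring in $F$ is computable in polynomial time. Their Wronskian vanishes to order at most $k^2$ at $0$, so the whole input has polynomial size. For $\alpha\in\Qbar^*$, $F(\alpha)$ is algebraic if and only if $f(1+\alpha)=g(1+\alpha)=0$. The root $1$ can be tested directly, and deciding whether $f$ and $g$ have a common root is NP-hard \cite{Plaisted}. So if $\cE$ is not counted, it is NP-hard to decide whether the set in Theorem~\ref{th:poly}$(iii)$ is non-empty, even for $p=1$. We do not know whether $\cE$ is needed in $(i)$ and $(ii)$.

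\paragraph{Randomness, and the size of generators.}
Take polynomials of bounded degree in $\Z[x_1,\ldots,x_k]$ and substitute $x_j=J_0(jz)$. By Siegel's theorem, the values at $1$ of these $E$-functions satisfy the same relations as the polynomials. Their minimal operators are found in polynomial time by linear algebra on the monomials in the $J_0(jz)$ and $J_0'(jz)$. All their solutions have $\delta=0$, so $\cE$ is polynomial in $k$ by Lemma~\ref{lem:wronsk}$(b)$. We give two applications.

Let $C(x)$ be a square matrix of linear forms, and $x'$ a vector of further variables. The coordinates of $x$ and of $C(x)x'$ are algebraically independent if and only if $\det C(x)\ne0$. A deterministic version of Theorem~\ref{th:poly}$(ii)$ would thus test symbolic determinants in deterministic polynomial time. This is an open problem, whose solution would imply circuit lower bounds \cite{KI}.

Finally, by work of Mayr--Meyer and Bayer--Stillman \cite{BS}, there are $O(k)$ homogeneous binomials $f_j(x)$ of bounded degree in $O(k)$ variables whose syzygies are not generated in degree less than $2^{2^k}$. Consider the coordinates of $x$ and the products $x_0f_j(x)$, where $x_0$ is a new variable. Their ideal of relations is graded by the degree in these products. Its part of degree $0$ vanishes, and its part of degree $1$ is the module of syzygies. So every system of generators contains a polynomial of degree at least $2^{2^k}$, and a program for such a polynomial has length at least $2^k$. The generators in Theorem~\ref{th:FR} therefore cannot be output in polynomial time, whereas the parametrizations of Theorem~\ref{th:poly} can.

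\begin{thebibliography}{99}\small

\bibitem{AF1} B. Adamczewski, C. Faverjon, Relations alg\'ebriques entre valeurs de $E$-fonctions ou de $M$-fonctions, \emph{C. R. Math.} 362 (2024).

\bibitem{AF2} B. Adamczewski, C. Faverjon, The Siegel--Shidlovskii method revisited, arXiv:2611.02907.

\bibitem{AR} B. Adamczewski, T. Rivoal, Exceptional values of $E$-functions at algebraic points, \emph{Bull. Lond. Math. Soc.} 50 (2018).

\bibitem{AMP} E. Amzallag, A. Minchenko, G. Pogudin, Degree bound for toric envelope of a linear algebraic group, arXiv:1809.06489.

\bibitem{An1} Y. Andr\'e, S\'eries Gevrey de type arithm\'etique I, \emph{Ann. of Math.} 151 (2000).

\bibitem{An2} Y. Andr\'e, Solution algebras of differential equations and quasi-homogeneous varieties, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).

\bibitem{AB} D. Anosov, A. Bolibruch, \emph{The Riemann--Hilbert Problem}, Vieweg, 1994.

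\bibitem{BCDW} M. Barkatou, T. Cluzeau, L. Di Vizio, J.-A. Weil, Computing the Lie algebra of the differential Galois group of a linear differential system, \emph{Proc. ISSAC} 2016.

\bibitem{BS} D. Bayer, M. Stillman, On the complexity of computing syzygies, \emph{J. Symbolic Comput.} 6 (1988).

\bibitem{BB} D. Bertrand, F. Beukers, \'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 18 (1985).

\bibitem{Beukers} F. Beukers, A refined version of the Siegel--Shidlovskii theorem, \emph{Ann. of Math.} 163 (2006).

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{BRS} A. Bostan, T. Rivoal, B. Salvy, Minimization of differential equations and algebraic values of $E$-functions, \emph{Math. Comp.} 93 (2024).

\bibitem{Del} \'E. Delaygue, A Lindemann--Weierstrass theorem for $E$-functions, arXiv:2210.12046.

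\bibitem{DW} T. Dreyfus, J.-A. Weil, Computing the Lie algebra of the differential Galois group: the reducible case, arXiv:1904.07925.

\bibitem{Feng} R. Feng, Hrushovski's algorithm for computing the Galois group of a linear differential equation, \emph{Adv. in Appl. Math.} 65 (2015).

\bibitem{FdG} C. Fieker, W. de Graaf, Finding integral linear dependencies of algebraic numbers and algebraic Lie algebras, \emph{LMS J. Comput. Math.} 10 (2007).

\bibitem{FR} S. Fischler, T. Rivoal, Effective algebraic independence of values of $E$-functions, arXiv:1906.05589.

\bibitem{Hr} E. Hrushovski, Computing the Galois group of a linear differential equation, \emph{Banach Center Publ.} 58 (2002).

\bibitem{IM} O. Ibarra, S. Moran, Probabilistic algorithms for deciding equivalence of straight-line programs, \emph{J. ACM} 30 (1983).

\bibitem{KI} V. Kabanets, R. Impagliazzo, Derandomizing polynomial identity tests means proving circuit lower bounds, \emph{Comput. Complexity} 13 (2004).

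\bibitem{Katz} N. Katz, On the calculation of some differential Galois groups, \emph{Invent. Math.} 87 (1987).

\bibitem{Lenstra} A. K. Lenstra, Factoring polynomials over algebraic number fields, \emph{Proc. EUROCAL} 1983.

\bibitem{Masser} D. Masser, Linear relations on algebraic groups, in \emph{New Advances in Transcendence Theory}, Cambridge Univ. Press, 1988.

\bibitem{Plaisted} D. Plaisted, New NP-hard and NP-complete polynomial and integer divisibility problems, \emph{Theoret. Comput. Sci.} 31 (1984).

\bibitem{PS} M. van der Put, M. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem{Siegel} C. L. Siegel, \"Uber einige Anwendungen diophantischer Approximationen, \emph{Abh. Preuss. Akad. Wiss.} (1929).

\bibitem{Sun} M. Sun, A new bound on Hrushovski's algorithm for computing the Galois group of a linear differential equation, \emph{Comm. Algebra} 47 (2019).

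\end{thebibliography}

\medskip
\noindent Keywords: $E$-functions, Algebraic independence, Differential Galois groups, Vector bundles, Complexity.

\medskip
\noindent MSC 2020: 11J91, 11J85, 12H05, 68W30.

\end{document}
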